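\documentclass[a4paper,12pt]{article}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Cs}{\mathcal C}

\title{Global Whitham dynamics of soliton condensates for the Korteweg-de Vries equation: the sharp smoothness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study soliton condensates for the Korteweg-de Vries (KdV) equation beyond wavebreaking. Congy, El, Roberti and Tovbis showed that a condensate obeys the Whitham equations as long as it has finitely many spectral bands with differentiable edges. We determine when these hypotheses survive the evolution. For a monotone initial profile with inverse of class $C^{1,1/2}$ we prove that they hold on an open set of full measure at every time, and that the spatial integral of the genus equals $10t+O(1)$. The exponent $1/2$ is sharp. For each $\alpha<1/2$ we construct $C^{1,\alpha}$ data of genus zero for which the genus is infinite on an open set of the $(x,t)$-plane that persists for all large times.
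\end{abstract}

\section{Introduction}

A soliton gas is a large ensemble of interacting solitons, described on macroscopic scales by its density of states (DOS) $u(\eta;x,t)$. For the KdV equation $\varphi_t+6\varphi\varphi_x+\varphi_{xxx}=0$ the DOS satisfies the kinetic equation
\begin{equation}\label{kin}
u_t+v_x=0,
\end{equation}
where the spectral flux $v$ is determined by $u$ through an integral equation. Equation \eqref{kin} was found by Zakharov \cite{Z} for rarefied gases and by El \cite{El} for dense ones. The densest gas with a given spectral support $\Gamma^+$ is called a {\it soliton condensate} \cite{ET,KT}.

Congy, El, Roberti and Tovbis \cite{CERT} proved that if $\Gamma^+$ consists of $N+1$ bands, then \eqref{kin} makes the band edges of a condensate satisfy the $N$-phase Whitham equations \cite{FFM,LL}. Their theorem presupposes that the genus $N$ is finite and locally constant and that the edges are differentiable. Solutions of the Whitham equations break, however, and each breaking creates a new band. It therefore remains to decide whether these hypotheses persist, and how large $N$ can become. In \cite{CERT} the evolution past breaking is constructed for Riemann problems with $N\le1$.

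The same question has long been studied in the Gurevich--Pitaevskii problem \cite{GP,DN}. Let $x=f(\varphi)$ be the inverse of a monotone initial profile. Tian \cite{Tian} (for $n=1$) and Grava \cite{Grava} proved that $N\le n$ under a sign condition on $f^{(2n+1)}$. Grava and Tian \cite{GT} described the birth and extinction of multiphase regions for smooth data. For the closely related equilibrium measures in an external field, the number of bands is finite when the field is analytic \cite{DKM}. In the Toda lattice, $C^\infty$ data can produce infinitely many gaps at a particular place and time \cite{Kuij}. Generic regularity of equilibrium measures was proved in \cite{KM} for analytic fields, and by Colombo and Figalli \cite{CF} for $C^{2,\epsilon}$ fields. The field is half a derivative smoother than $f$, so the last result corresponds to $f\in C^{1,\alpha}$ with $\alpha>1/2$. It gives finitely many bands for almost every value of a parameter, without a bound on their number.

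In this paper we find the exact threshold in the H\"older scale (Theorem~\ref{main}). For $f\in C^{1,1/2}$, with no sign conditions on higher derivatives, the hypotheses of \cite{CERT} hold on an open set of full measure at every time, and
\[
\int_\R (N-1)_+\,dx=O(1),\qquad \int_\R N\,dx=10t+O(1)
\]
uniformly in $t\ge0$. The reason is that spectral gaps widen in $x$ at a rate bounded below independently of the genus. For every $\alpha<1/2$ the finite-genus description can fail on an open set. An arbitrarily small $C^{1,\alpha}$ perturbation of a linear ramp can have infinite genus on a whole interval of $x$ at every large time.

We work with an obstacle problem which is a form of the Lax--Levermore variational problem \cite{LL}; obstacle problems are also the tool of \cite{CF}. The way its solution is built from condensates is analogous to the Buyarov--Rakhmanov formula \cite{BR}. The convexity that we exploit is of the kind used for balayage measures in \cite{BD}.

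Section~\ref{s2} recalls the spectral theory of condensates and extends it to arbitrary supports. In Section~\ref{s3} we solve the initial value problem and state the main theorem. Its positive part is proved in Section~\ref{s4}, and the condensates of infinite genus are constructed in Section~\ref{s5}. The Appendix contains the required properties of the Abel transform. The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{Spectral theory of KdV soliton condensates}\label{s2}

\subsection{Finite genus}

The DOS and the flux of a condensate solve the nonlinear dispersion relations
\begin{equation}\label{ndr}
\int_{\Gamma^+}\ln\Big|\frac{\mu+\eta}{\mu-\eta}\Big|u(\mu)\,d\mu=\eta,\qquad
\int_{\Gamma^+}\ln\Big|\frac{\mu+\eta}{\mu-\eta}\Big|v(\mu)\,d\mu=4\eta^3,\qquad \eta\in\Gamma^+ .
\end{equation}
For $\Gamma^+=[0,\lambda_1]\cup[\lambda_2,\lambda_3]\cup\dots\cup[\lambda_{2N},\lambda_{2N+1}]$, where $\lambda_1=0$ is allowed, one has \cite{KT,CERT}
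\begin{equation}\label{fg}
u=\frac{iP(\eta)}{\pi \prod_j(\eta^2-\lambda_j^2)^{1/2}},\qquad
v=\frac{12iQ(\eta)}{\pi \prod_j(\eta^2-\lambda_j^2)^{1/2}} .
\end{equation}
Here $P$ and $Q$ are odd monic polynomials of degrees $2N+1$ and $2N+3$, fixed by the vanishing of the integrals of $u$ and $v$ over the gaps. They depend smoothly on the edges, and $P(\lambda_j)\ne0$ for $\lambda_j>0$. Wherever the edges are differentiable, the most singular terms of \eqref{kin} at $\eta=\lambda_j$ give the Whitham equations \cite[Theorem 3.2]{CERT}
\begin{equation}\label{wh}
\partial_t\lambda_j+V_j\,\partial_x\lambda_j=0,\qquad V_j=\lim_{\eta\to\lambda_j}\frac{v}{u}.
\end{equation}

\subsection{Arbitrary spectral support}

Let $\Gamma^+\subset[0,1]$ be a compact set containing $0$. We use the variable $k=\pm\sqrt{1-\eta^2}$ and encode $\Gamma^+$ by the even open set
\[
U=\{k\in I:\ \sqrt{1-k^2}\notin\Gamma^+\},\qquad I=(-1,1).
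\]
The genus $N\le\infty$ is the number of components of $U$ that lie in $(0,1)$.

Let $|D|=(-\partial_k^2)^{1/2}$ on $\R$. Let $H$ be the space of $H^{1/2}(\R)$ functions vanishing outside $I$, with inner product $\mathcal E(h_1,h_2)=\langle|D|h_1,h_2\rangle$, and let $H_U$ be the closure of $C_c^\infty(U)$ in $H$. We write $G_UF$ for the solution $h\in H_U$ of $|D|h=F$ in $U$. We use the following standard facts \cite{FOT}. The space $H_U$ consists of the functions vanishing off $U$ up to a set of zero capacity. The comparison principle holds for $|D|$. Finally, $|D|G_UF\le F\mathbf 1_U$ if $F\ge0$.

For $h\ge0$ we put
\[
K[h](k)=\frac1\pi\int\frac{h(k')\,dk'}{(k-k')^2}.
\]
On an open interval where $h=0$, the function $K[h]=-|D|h$ is smooth and {\it convex}.

Let $s(k)=6-12k^2$, which is the tracer velocity of the condensate on $[0,1]$. Define
\begin{equation}\label{uv}
\gamma_U=G_U1,\quad \theta_U=G_Us,\qquad u_U=1-|D|\gamma_U,\quad v_U=s-|D|\theta_U\quad\text{on }I .
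\end{equation}
Since $|s|\le6$, both $u_U$ and $v_U$ are measures on $I\setminus U$, and $|v_U|\le6u_U$.

These measures solve \eqref{ndr}. To see this, extend $\gamma_U$ and $\theta_U$ harmonically to $\operatorname{Im}k>0$. This half-plane is mapped by $\eta=\sqrt{1-k^2}$ onto $\{\operatorname{Re}\eta>0\}\setminus(0,1]$. The functions $\operatorname{Im}k+\gamma_U$ and $\operatorname{Im}(6k-4k^3)+\theta_U$ behave at infinity as $\operatorname{Re}\eta+o(1)$ and $4\operatorname{Re}\eta^3+o(1)$. They vanish on the imaginary $\eta$-axis and, up to zero capacity, on $\Gamma^+$. Their normal derivatives on $I$ are $u_U$ and $v_U$. Green's formula then gives \eqref{ndr}, with $\pi u\,|d\eta|=u_U(dk)$ and $\pi v\,|d\eta|=v_U(dk)$ for $k>0$. We take \eqref{uv} as the definition of a condensate of arbitrary genus.

\section{Modulations of soliton condensates}\label{s3}

\subsection{The initial value problem}

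Let $f\in C^1[0,1]$ with $f'\le0$. We start from the genus zero condensate whose field $\varphi=\lambda_1^2$ decreases from $1$ to $0$ along the curve $x=f(\varphi)$, so that
\[
U_0(x)=\{k\in I:\ f(1-k^2)<x\}.
\]
A constant $f$ gives the Riemann step. A {\it condensate solution} is a family of even open sets $U(x,t)\subset I$, $t\ge0$, with the following properties. The functions $\gamma_U,\theta_U$ are measurable in $(x,t)$. On each bounded time interval there is $L$ such that $U=\emptyset$ for $x\le-L$ and $U=I$ for $x\ge L$. The equation $\partial_tu_U+\partial_xv_U=0$ holds in distributions, with initial value $u_{U_0}$.

For $U=(-b,b)$ we have $\gamma_U=\sqrt{b^2-k^2}$ in $U$ and $u_U=|k|/\sqrt{k^2-b^2}$ outside. Hence
\begin{equation}\label{r0}
r_0(k):=-L+\int_{-L}^Lu_{U_0(x)}\,dx=f(1)-|k|\int_0^{k^2}\frac{f'(1-y)}{\sqrt{k^2-y}}\,dy .
\end{equation}
We set $r_t=r_0+ts$.

For $F\in C[-1,1]$ let $g[F]$ minimise $\frac12\mathcal E(g,g)-\int Fg$ over nonnegative $g\in H$. Equivalently,
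\begin{equation}\label{obs}
g\ge0,\qquad \rho:=|D|g-F\ge0\ \text{ on }I,\qquad \langle\rho,g\rangle=0 .
\end{equation}
We need these properties of the obstacle problem \eqref{obs} \cite{SV,MNS}. The function $g$ is the least nonnegative element of $H$ with $|D|g\ge F$ on $I$. It belongs to $C^{1/2}(\R)$ and satisfies $F\le|D|g\le F_+$ on $I$. Moreover $g=G_UF$ for $U=\{g>0\}$. In particular, $F\mapsto g[F]$ is monotone, subadditive and positively homogeneous. It is Lipschitz from $C[-1,1]$ into $H$ and into $C(\R)$.

\begin{theorem}\label{ivp}
The sets $U(x,t)=\{g[x-r_t]>0\}$ form a condensate solution. Every condensate solution with the same data has the same DOS for almost all $(x,t)$. For $g=g[x-r_t]$ one has
\begin{equation}\label{rep}
g=\int_{-\infty}^x\gamma_{U(x',t)}\,dx',\qquad \rho=\int_x^\infty u_{U(x',t)}\,dx' .
\end{equation}
\end{theorem}

\begin{proof}
The kinetic equation is equivalent to $\partial_t\gamma_U+\partial_x\theta_U=0$. Given a solution, define $g$ by the first formula in \eqref{rep}. Then $g$ is Lipschitz with values in $H$, and $\partial_tg=-\theta_U$. Thus $g(L,t)=g(L,0)-t\theta_I$, so $|D|g(L,t)=L-r_t$ on $I$. It follows that $\rho=|D|g-(x-r_t)$ is given by \eqref{rep}, and $\rho\ge0$.

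Consider the following analogue of Glimm's interaction potential \cite{Glimm}:
\[
W(t)=\iint_{-L<x'<x''<L}\langle u_{U(x'',t)},\gamma_{U(x',t)}\rangle\,dx'dx''
=\int_{-L}^L\!\int_Ig\,dk\,dx-\tfrac12\mathcal E\big(g(L,t),g(L,t)\big).
\]
The first integrand is nonnegative. It vanishes at $t=0$ because $U_0(x)$ increases with $x$. Since $\int\theta_U=\mathcal E(\gamma_U,\theta_U)=\int s\gamma_U$, we have
\[
W'=-\int_{-L}^L\!\int_Is\gamma_U\,dk\,dx+\int_Is\,g(L,t)\,dk=0 .
\]
Hence $0\le\langle\rho,g\rangle\le W=0$, and $g=g[x-r_t]$ by \eqref{obs}. This proves uniqueness. The same computation at $t=0$ shows that $g[x-r_0]=\int_{-\infty}^x\gamma_{U_0}\,dx'$.

Conversely, let $g=g[x-r_t]$ and $U=\{g>0\}$. Then $U=\emptyset$ for $x\le\min r_t$ and $U=I$ for $x>\max r_t$. Being Lipschitz, $g$ is differentiable in $H$ almost everywhere. A compact subset of $U(x,t)$ stays in $U$ for nearby $(x,t)$, so $|D|\partial_xg=1$ and $|D|\partial_tg=-s$ in $U$. For $\delta>0$, both $g(x-\delta,t)$ and $g(x-6\delta,t+\delta)$ lie between $0$ and $g(x,t)$, and so belong to $H_U$. Therefore $\partial_xg,\partial_tg\in H_U$, which gives $\partial_xg=\gamma_U$ and $\partial_tg=-\theta_U$. The kinetic equation follows. The argument for $\partial_xg$ applies at each fixed $t$ and gives \eqref{rep}.
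\end{proof}

\subsection{The curve of band edges}

For $r\in C[-1,1]$ and $k\in I$ put
\[
X[r](k)=\max\{x:\ g[x-r](k)=0\},\qquad X(k,t)=X[r_t](k).
\]
Then $U(x,t)=\{k:X(k,t)<x\}$, so the graph $x=X(k,t)$ is the multivalued curve of Dubrovin and Novikov \cite{DN}. The map $r\mapsto X[r]$ is monotone and positively homogeneous, and commutes with the addition of constants. Hence
\begin{equation}\label{contr}
\|X[r]-X[\tilde r]\|_\infty\le\|r-\tilde r\|_\infty,\qquad |X(k,t)-X(k,t')|\le6|t-t'| .
\end{equation}

The form $\mathcal E$ is invariant under the M\"obius maps $T(k)=(k+h)/(1+hk)$, so $g[F]\circ T=g[(F\circ T)T']$. Let $|h|\le\frac12$ and $F=x-r$ with $\min r\le x\le\max r$. Then $(F\circ T)T'\ge F-\delta$, where $\delta=\|r\circ T-r\|_\infty+C|h|\osc r$. Taking $x=X[r](Tk)$ gives $X[r](Tk)\le X[r](k)+\delta$. Thus $X[r]$ is continuous on $I$, and it is locally Lipschitz when $r$ is Lipschitz.

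We also need pointwise information at the zeros of $g=g[F]$. Write $K=K[g]$ and
\[
K(k;y)=\frac1\pi\int\frac{g(k')\,dk'}{(k-k')^2+y^2},\qquad
\mathcal Q_y(k)=\frac1{2\pi}\ln\Big(1+\frac{y^2}{k^2}\Big).
\]
The distribution $|D|g$ is bounded on $I$, and outside $I$ it equals the integrable function $-K$. It has no part concentrated at $\pm1$, since it lies in $H^{-1/2}$. So $|D|g\in L^1(\R)$. The Fourier transform of $\mathcal Q_y$ is $(1-e^{-y|\xi|})/|\xi|$, whence $\int\mathcal Q_y=y$ and
\begin{equation}\label{poi}
g(k)-yK(k;y)=(\mathcal Q_y*|D|g)(k).
\end{equation}
Dividing by $y$ and letting $y\to0$ at the zeros of $g$, we obtain
\begin{equation}\label{Dg}
|D|g=F\mathbf 1_U-K\mathbf 1_{\R\setminus U}\quad\text{almost everywhere.}
\end{equation}

\begin{lemma}\label{contact}
Let $g=g[x-r]$, $e\in I$ and $g(e)=0$. Then $K(e)\le r(e)-x$. In particular $X[r]\le r$. Equality $K(e)=r(e)-x$ holds if $x=X[r](e)$ and $g(k)\le C(k-e)^2$.
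\end{lemma}

\begin{proof}
The inequality follows from \eqref{poi} as $y\to0$, because $|D|g\ge x-r$ on $I$.

For the equality, let $x_n\downarrow x$ and $g_n=g[x_n-r]$, so that $g_n(e)>0$. Let $k_n$ maximise $g_n(k)-2C(k-e)^2$. Then $g_n(k_n)>0$ and $k_n\to e$. Also $g_n(k_n+h)+g_n(k_n-h)-2g_n(k_n)\le4Ch^2$. For every $\delta>0$ this gives
\[
x_n-r(k_n)=|D|g_n(k_n)\ge-\frac{4C\delta}\pi-\frac1\pi\int_{|h|>\delta}\frac{g_n(k_n+h)}{h^2}\,dh .
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

The edges obey a law of motion that makes sense in every genus, finite or infinite.

\begin{proposition}\label{any}
Let $t>0$ and let $e\in I$ be a boundary point of $U=U(x,t)$. If the Lipschitz function $X(e,\cdot)$ is differentiable at $t$, then
\[
\partial_tX(e,t)=\lim_{U\ni k\to e}\frac{\theta_U(k)}{\gamma_U(k)} .
\]
\end{proposition}

\begin{proof}
Take $k\in U$, any $t'$, and $x'=X(k,t')$. By the comparison principle,
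\[
0=g[x'-r_{t'}](k)\ge G_U(x'-r_{t'})(k)\ge(x'-x)\gamma_U(k)-(t'-t)\theta_U(k).
\]
Thus every limit point $V$ of the bounded ratio $\theta_U/\gamma_U$ at $e$ satisfies $X(e,t')\le X(e,t)+(t'-t)V$ for all $t'$. This forces $V=\partial_tX(e,t)$.
\end{proof}

\subsection{The smoothness threshold}

Let $N(x,t)$ be the genus of the solution in Theorem~\ref{ivp}, and let $[\,\cdot\,]_\alpha$ be the H\"older seminorm on $[0,1]$.

\begin{theorem}\label{main}
{\rm(a)} Let $f\in C^{1,1/2}[0,1]$, $f'\le0$, and $M=\|f'\|_\infty+[f']_{1/2}$. There is an open set, of full measure on every line $t=\mathrm{const}>0$, on which $N$ is finite and locally constant and the edges are $C^1$ solutions of \eqref{wh}. Moreover, with an absolute constant $C$, for all $t\ge0$,
\begin{gather}
X(k',t)-X(k,t)\le CM(k'-k),\qquad 0\le k<k'<1,\label{one}\\
\int_\R(N(x,t)-1)_+\,dx\le CM,\qquad \Big|\int_\R N(x,t)\,dx-10t\Big|\le CM.\label{mean}
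\end{gather}

{\rm(b)} If in addition $f\in C^{1,\alpha}$ with $\frac12<\alpha\le1$, then $N(x,t)\le1$ for all $x$ as soon as
\[
12t\ge2\|f'\|_\infty+\frac{[f']_\alpha}{2\alpha-1}.
\]

{\rm(c)} Let $0<\alpha<\frac12$ and $T>0$. There are $f\in C^{1,\alpha}[0,1]$ with $f'<0$, arbitrarily close in $C^{1,\alpha}$ to the linear function $-3T\varphi$, for which $N=\infty$ on an open set that meets every line $t=\mathrm{const}\ge T$.
\end{theorem}

\begin{remark}
The proof of {\rm(a)} uses $f$ only through the bound $Z+\osc r_0\le CM$ of Lemma~\ref{abel}, where
\[
Z=\sup_{h>0,\ |k|+h\le1}\frac{|r_0(k+h)+r_0(k-h)-2r_0(k)|}{h}
\]
is the Zygmund seminorm. So Theorem~\ref{ivp} and part {\rm(a)} also hold for initial data of any genus, with $M=Z+\osc r_0$. It suffices that $U_0(x)$ increases from $\emptyset$ to $I$ over a bounded interval, and that the first formula in \eqref{r0} defines a continuous function on $[-1,1]$ with $Z<\infty$. Such a function may be nowhere differentiable.
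\end{remark}

\section{Condensates of finite genus}\label{s4}

In this section $Z<\infty$. We recall from \cite{Zyg} that then $r_0\in C^{3/4}$, and that the difference $\hat r$ between $r_0$ and its chord over any $[a,a+w]$ satisfies
\begin{equation}\label{chord}
|\hat r(a+wy)|\le CZw\,\big(y(1-y)\big)^{3/4},\qquad 0\le y\le1 .
\end{equation}
We call $x$ a {\it regular value} of a function on $I$ if the derivative exists and is nonzero at every preimage of $x$. For a locally Lipschitz function almost every value is regular.

\subsection{The rate at which gaps open}

\begin{lemma}\label{slope}
For $t\ge0$ and $-1<k<k'<1$ we have $X(k',t)-X(k,t)\le B(k'-k)$, where
\[
B=CZ\ \text{ if }k\ge0,\qquad B=CZ+18t+\frac{\osc r_0}{1+k}\ \text{ if }k<0 .
\]
Since $X(\cdot,t)$ is even, it is locally Lipschitz on $I$.
\end{lemma}

\begin{proof}
By dilation and mollification, $r_0$ is a uniform limit of smooth even functions with no larger $Z$ and oscillation. By \eqref{contr} we may assume $r_0$ smooth. Then $X(\cdot,t)$ is locally Lipschitz.

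For $X(k,t)<x<X(k',t)$ let $e(x)\in(k,k']$ be the right endpoint of the component of $U(x,t)$ containing $k$. The function $e(x)$ is nondecreasing. It is therefore enough to prove $Be'(x)\ge1$ at each regular value $x$ where $e'(x)$ exists.

Fix such an $x$. Let $J=(a,e)$ be the component, $w=e-a$ and $g=g[x-r_t]$. By regularity, $g$ vanishes just outside both ends of $J$. So $K_1=K[g\mathbf 1_{\R\setminus J}]$ is smooth and convex near $[a,e]$, and on $J$
\[
g=G_J\phi,\qquad \phi=x-r_0-ts+K_1 .
\]
All the other gaps enter only through $K_1$. Put $m(y)=\frac2\pi\sqrt{y/(1-y)}$. The inversion formula for the finite Hilbert transform \cite{Tri} gives
\begin{equation}\label{coef}
\lim_{z\uparrow e}\frac{G_J\phi(z)}{\sqrt{(z-a)(e-z)}}=\int_0^1\phi(a+wy)\,m(y)\,dy ,
\end{equation}
and the same formula at $a$ with $m(1-y)$. Since $K(e)<\infty$ by Lemma~\ref{contact}, the limit at $e$ is zero. So is the limit at $a$ if $a>-1$. These conditions play the role of Tsarev's hodograph equations \cite{Tsarev}.

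For small $\delta>0$ let $J_\delta=(a,e(x+\delta))$, of length $w_\delta$. The function $g\mathbf 1_{\R\setminus J}+G_{J_\delta}(\phi+\delta)$ solves $|D|h=x+\delta-r_t$ in $J_\delta$ and is at most $g$ outside $J_\delta$. By comparison it is at most $g[x+\delta-r_t]$. Applying Lemma~\ref{contact} and \eqref{coef} at $e(x+\delta)$, we get
\[
\delta+\int_0^1\phi(a+w_\delta y)\,m(y)\,dy\le0 .
\]
The left side vanishes at $\delta=0$. Dividing by $\delta$ and letting $\delta\to0$ yields
\begin{equation}\label{rate}
1\le e'(x)\,\Sigma,\qquad \Sigma=-\int_0^1\phi'(a+wy)\,y\,m(y)\,dy .
\end{equation}
It remains to show that $\Sigma\le B$.

Suppose $a>-1$. By evenness of $U$ this is always so when $k\ge0$. We have $m(y)-m(1-y)=-2\frac{d}{dy}\big[(1-y)m(y)\big]$. Subtracting the two endpoint conditions and integrating by parts therefore gives
\[
\int_0^1\phi'(a+wy)(1-y)\,m(y)\,dy=0 .
\]
Hence $ym$ may be replaced in $\Sigma$ by $n(y)=(4y-3)m(y)$. The weight $n$ has zero mean and changes sign once, from minus to plus. As $K_1-ts$ is convex, its derivative has a nonnegative integral against $n$. Consequently
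\[
\Sigma\le\int_0^1r_0'(a+wy)\,n(y)\,dy=-\frac1w\int_0^1\hat r(a+wy)\,n'(y)\,dy\le CZ ,
\]
by \eqref{chord} and $|n'|\le C\big(y^{-1/2}+(1-y)^{-3/2}\big)$.

If $a=-1$, then $K_1'\ge0$ on $J$, so $-\phi'\le r_0'+24t$. Also $\int_0^1ym\,dy=\frac34$ and $w\ge1+k$. The chord of $r_0$ contributes at most $\osc r_0/w$ to $\Sigma$, and $\hat r$ contributes at most $CZ$ as before.
\end{proof}

\subsection{The mean genus}

Lemma~\ref{slope} proves \eqref{one}. It also shows that $X(k,t)-CZk$ is nonincreasing on $[0,1)$. With \eqref{contr}, this implies that $X$ extends continuously to $[-1,1]\times[0,\infty)$.

Let $x$ be a regular value of $X(\cdot,t)$. Each component of $U$ lying in $(0,1)$, except possibly one that ends at $1$, ends at a point where $X=x$ and $\partial_kX>0$. The area formula gives
\[
\int_\R(N-1)_+\,dx\le\int_0^1(\partial_kX)_+\,dk\le CZ .
\]

Next, $G_I1=\sqrt{1-k^2}$ and $G_I(k^2)=(\frac13k^2+\frac16)\sqrt{1-k^2}$. Hence $g[4-s]=4k^2\sqrt{1-k^2}$, and $\max X[s]=X[s](0)=4$. From $-6\le X[s]\le s$ we get $\min X[s]=X[s](1)=-6$. These are the Gurevich--Pitaevskii edge speeds. By monotonicity,
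\[
\min r_0\le X(k,t)-tX[s](k)\le\max r_0 .
\]
Now $N\ge1$ for $X(1,t)<x<X(0,t)$, and $N=0$ outside the range of $X(\cdot,t)$. So the measure of $\{x:N\ge1\}$ differs from $10t$ by at most $\osc r_0$. This proves \eqref{mean}.

\subsection{Validity of the Whitham equations}

Fix $t_0>0$ and a regular value $x_0$ of $X(\cdot,t_0)$ different from $X(0,t_0)$ and $X(1,t_0)$. Almost every $x_0$ qualifies. Its level set is compact and discrete, hence finite. To finish the proof of (a), we show that near $(x_0,t_0)$ the genus is constant and the edges are $C^1$ solutions of \eqref{wh}.

By evenness it suffices to consider the points $e$ of the level set with $\partial_kX(e,t_0)>0$. Choose $\ell$ such that $[e-2\ell,e+2\ell]\subset I$ and $X(k,t_0)-x_0$ has the sign of $k-e$ on this interval. Let $\chi\ge0$ be a smooth cutoff supported inside it and equal to $1$ on $[e-\ell,e+\ell]$. For $|z-e|<\ell$ set
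\[
\Theta(z;x,t)=\int_{-\infty}^z\frac{\chi\rho\,dk}{\sqrt{z-k}} .
\]
Away from $k=z$ we have $|D|(z-k)_+^{-1/2}=-\frac12(k-z)_+^{-3/2}$. Thus, if $g=0$ on $(z_0,e+\ell)$ for some $z_0<z$, then
\begin{equation}\label{Th}
\Theta=-\frac12\int_{e+\ell}^1\frac{g\,dk}{(k-z)^{3/2}}
-\int_{-\infty}^{e-\ell}\frac{(1-\chi)|D|g\,dk}{\sqrt{z-k}}
-\int_{-\infty}^z\frac{\chi\,(x-r_t)\,dk}{\sqrt{z-k}} .
\end{equation}
The right side is defined for all $(x,t)$ and $|z-e|<\ell$. Its $z$-derivative $\Psi(z,x,t)$ is jointly continuous, because $g$ is continuous in $(x,t)$ with values in $H$ and $r_0\in C^{3/4}$.

\smallskip
{\it Step 1: $\Psi(e,x_0,t_0)>0$.} For $k>e$ close to $e$ and $x_0<x'<X(k,t_0)$ we have
\[
u_{U(x',t_0)}(k)\ge K[\gamma_{(e-\ell,e)}](k)\ge c(k-e)^{-1/2}.
\]
Since $X(k,t_0)-x_0\ge c(k-e)$, formula \eqref{rep} gives $\rho\ge c\sqrt{k-e}$ at $(x_0,t_0)$. To the left of $e$ we have $\chi\rho=0$. So $\Theta(e)=0$ and $\Theta(z)\ge c(z-e)$ for small $z-e>0$, which proves the claim.

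\smallskip
{\it Step 2: $X$ is strictly increasing in $k$ near $(e,t_0)$.} Otherwise there are $k_1<k_2$ and $t$, arbitrarily close to $e$ and $t_0$, with $X(k_1,t)\ge X(k_2,t)$. Let $b$ be the largest minimiser of $X(\cdot,t)$ on $[k_1,e+\ell]$, and let $x=X(b,t)$. Then $b>k_1$, and $(b,x,t)$ is close to $(e,x_0,t_0)$.

At $(x,t)$ the function $g$ vanishes on $[k_1,e+\ell]$. So $\rho=r_t-x-K$ is $C^{3/4}$ near $b$, and $\rho(b)=0$ by Lemma~\ref{contact}. Marchaud's formula for the half-derivative gives
\[
\Psi(b,x,t)=\partial_z\Theta(b;x,t)=-\frac12\int_{-\infty}^b\frac{\chi\rho\,dk}{(b-k)^{3/2}}\le0 .
\]
This contradicts Step 1.

\smallskip
{\it Step 3: the edges are $C^1$.} By Step 2, near $(x_0,t_0)$ the level set has exactly one point $e(x,t)$ close to each original point $e$, and no other points. So $N$ is constant and the edges are continuous. By \eqref{fg},
\[
u_U=(\mathcal A+o(1))\,(k-e(x,t))^{-1/2}\quad\text{as }k\downarrow e(x,t),
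\]
locally uniformly, with $\mathcal A(x,t)$ positive and continuous. Inserting \eqref{rep} into the definition of $\Theta$, we find that as $z\downarrow e(x,t)$,
\[
\Theta=\int_x^{X(z,t)}\!\!\int_{e(x',t)}^z\frac{u_{U(x',t)}(k)}{\sqrt{z-k}}\,dk\,dx'
=(\pi\mathcal A+o(1))\,\big(X(z,t)-x\big).
\]
On the other hand $\Theta=(\Psi+o(1))(z-e(x,t))$ by \eqref{Th}. Thus $X$ has the right derivative $\Psi/(\pi\mathcal A)$ in $k$ at every point near $(e,t_0)$. This derivative is positive and jointly continuous, so it is a two-sided derivative.

By \eqref{contr}, $e(x,t)$ is then locally Lipschitz, and $\partial_xe$ is continuous. Hence \eqref{wh} holds almost everywhere, and it shows that $\partial_te$ is continuous too. Edges located at $\eta=0$ or $\eta=1$ are locally constant. Part (a) is proved. \qed

\subsection{Extinction of the multiphase regions}

Under the hypothesis of (b), $r_t$ is nonincreasing on $[0,1]$ by Lemma~\ref{abel}. We claim that $X(\cdot,t)$ is nonincreasing as well, which implies $N\le1$.

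Otherwise there is $d\in(0,1)$ such that a minimiser $b$ of $X(\cdot,t)$ on $[0,d]$ satisfies $x:=X(b,t)<x':=X(d,t)$. Then $g=g[x-r_t]$ vanishes on $[-d,d]$, where $K[g]$ is even and convex. Lemma~\ref{contact} gives
\[
r_t(b)-x=K[g](b)\le K[g](d)\le K\big[g[x'-r_t]\big](d)\le r_t(d)-x' .
\]
So $r_t(d)>r_t(b)$, a contradiction. \qed

\section{Condensates of infinite genus}\label{s5}

\subsection{Construction of the initial data}

Let $0<\alpha<\frac12$ and $\beta=\alpha+\frac12$. Choose $\nu$ with $2\beta/(1+\beta)<\nu<1$. Then
\[
\beta<\nu,\qquad p:=\nu+\nu/\beta\in(2,3).
\]
Let $\Cs$ be the Cantor set obtained from $[\frac12,1]$ by repeatedly keeping the two end subintervals of relative length $2^{-1/\nu}$. Let $S\in C^\nu[0,1]$ be its Cantor function. It vanishes on $[0,\frac12]$ and increases by $2^{-n}$ on each interval of generation $n$.

Put $\omega(k)=\min\{\operatorname{dist}(|k|,\Cs),\frac14\}$. By self-similarity there is $c_0>0$ with the following property.

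\smallskip
\noindent(P) Every subinterval of $[-1,1]$ of length $y\le1$ contains an interval of length $c_0y$ on which $\omega\ge c_0y$.
\smallskip

With a large constant $\Lambda$, fixed in Lemma~\ref{thin}, define
\[
R(k)=S(|k|)+\Lambda\,\omega(k)^\beta .
\]
The first term spreads the opening of gaps along $\Cs$ over an interval of $x$. The second keeps neighbouring gaps from merging.

The function $R$ is even, of class $C^\beta$, and constant near $0$. By Lemma~\ref{abel} it is the image of some $f_1\in C^{1,\alpha}$ under the linear map \eqref{r0}. Take $f=-3T\varphi+\epsilon f_1$ with $\epsilon>0$ so small that $f'<0$. The image of $-6\varphi$ under \eqref{r0} is $-s$, so
\begin{equation}\label{scale}
r_t=\epsilon\,(R+\tau s),\qquad X(\cdot,t)=\epsilon X[R+\tau s],\qquad \tau=\frac{t-T/2}{\epsilon}.
\end{equation}

\subsection{Gaps near the Cantor set}

Put $A=[S]_\nu+1$. In the rest of this section, constants depend only on $\beta$ and $\nu$.

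\begin{lemma}\label{thin}
There are $\Lambda$ and $L_0$ with the following property. Let $r\in C[-1,1]$, $g=g[x-r]$ and $U=\{g>0\}$. Suppose that $e\in I$, $g(e)=0$ and
\begin{equation}\label{hyp}
r(k)-r(e)\ge\Lambda\,\omega(k)^\beta-A|k-e|^\nu,\qquad k\in I .
\end{equation}
Then $g(k)\le|k-e|^p$ for all $k$, and $(e-\delta,e)\setminus U$ has positive measure for every $\delta>0$. If $e_1$ and $e_2$ are two such points, then $|K(e_1)-K(e_2)|\le L_0|e_1-e_2|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{contact} and \eqref{hyp},
\begin{equation}\label{F}
x-r(k)\le-K(e)+A|k-e|^\nu-\Lambda\,\omega(k)^\beta .
\end{equation}
In particular $x-r\le2A$, so $g\le2A$. For $0\le\zeta\le2A$ put
\[
d_\zeta(k)=\sqrt{(k-e)^2+\zeta^2},\qquad \Phi_\zeta=d_\zeta^{\,p}.
\]
Then $g\le\Phi_{2A}$. Let $\zeta\ge0$ be the least number with $g\le\Phi_\zeta$. We shall show that $\zeta=0$. The constants $C,c$ below do not depend on $\Lambda$.

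\smallskip
{\it Step 1.} On the convex region $\{(k,y):y\ge d_\zeta(k),\ y>0\}$ we have $g(k')\le C\big((k-k')^2+y^2\big)^{p/2}$. Therefore, in this region,
\begin{equation}\label{lip}
K(k;y)\le C\int_Id_\zeta(k')^{p-2}dk'\le C,\qquad
|\nabla K(k;y)|\le C\int_I|k-k'|^{p-3}dk'\le C .
\end{equation}

{\it Step 2.} Let $k_0\in I$, $d=d_\zeta(k_0)>0$, $0<y\le\min(1,d/2)$ and $\Delta=(k_0-y,k_0+y)$. We claim that
\begin{equation}\label{key}
\frac{c\,d^p}{y}\,|\Delta\setminus U|+c\Lambda\int_{\Delta\cap U}\omega^\beta dk\le Cyd^\nu+\Phi_\zeta(k_0)-g(k_0).
\end{equation}
To prove this we estimate the two sides of \eqref{poi} at $k_0$.

Put $\kappa=K(k_0;d)$. By \eqref{lip}, $K(k)\ge K(k;d_\zeta(k))\ge\kappa-C|k-k_0|^\nu$ for all $k\in\R$. In particular $K(e)\ge\kappa-Cd^\nu$. So \eqref{Dg} and \eqref{F} give
\[
|D|g\le-\kappa+Cd^\nu+C|k-k_0|^\nu-\Lambda\omega^\beta\mathbf 1_U\quad\text{almost everywhere.}
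\]
We have $\int\mathcal Q_y|k|^\nu dk=Cy^{1+\nu}$, and $\mathcal Q_y\ge c$ on $(-y,y)$. Hence
\begin{equation}\label{up}
(\mathcal Q_y*|D|g)(k_0)\le-\kappa y+Cyd^\nu-c\Lambda\int_{\Delta\cap U}\omega^\beta dk .
\end{equation}

The left side of \eqref{poi} is the integral of $g(k_0)-g(k_0+h)$ against the Poisson kernel, which we split as
\[
\frac{y}{\pi(h^2+y^2)}=\frac{y}{\pi(h^2+d^2)}+\Pi(h),\qquad
\Pi(h)=\frac{y\,(d^2-y^2)}{\pi(h^2+y^2)(h^2+d^2)} .
\]
The first part contributes at least $-\kappa y$. The kernel $\Pi$ is even and positive, with $\int\Pi\le1$ and $\Pi\ge c/y$ on $(-y,y)$. Since $2<p<3$, it also satisfies $\int\Pi\,(h^2+|h|^p)\,dh\le Cyd$. Write
\[
g(k_0)-g(k_0+h)=-(\Phi_\zeta-g)(k_0)+\big[\Phi_\zeta(k_0)-\Phi_\zeta(k_0+h)\big]+(\Phi_\zeta-g)(k_0+h).
\]
The even part of the middle term is $O(h^2+|h|^p)$. The last term is nonnegative, and is at least $(d/2)^p$ when $k_0+h\in\Delta\setminus U$. So the left side of \eqref{poi} is at least
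\[
-\kappa y-(\Phi_\zeta-g)(k_0)-Cyd+\frac{c\,d^p}{y}|\Delta\setminus U| .
\]
Since $d\le2+2A$, comparison with \eqref{up} proves \eqref{key}.

\smallskip
{\it Step 3.} Suppose $\zeta>0$. By minimality, $g(k_0)=\Phi_\zeta(k_0)$ at some $k_0\in I$. Apply (P) inside $\Delta\cap[-1,1]$. At least half of the resulting interval lies outside $U$, or at least half lies in $U$. So \eqref{key} implies
\[
d^p\le C_1yd^\nu\qquad\text{or}\qquad\Lambda y^\beta\le C_1d^\nu .
\]
Take $y=c_1d^{\nu/\beta}$. As $\nu>\beta$ and $d$ is bounded, we can fix $c_1$ so small that $y\le\min(1,d/2)$ and $C_1c_1<1$. Then the first alternative fails. The second fails once $\Lambda>C_1c_1^{-\beta}$. With this choice of $\Lambda$ we conclude that $\zeta=0$, that is, $g\le|k-e|^p$.

\smallskip
{\it Step 4.} Suppose $(e-\delta,e)\setminus U$ is a null set. Then \eqref{key} with $k_0=e-d$ and $y=d/2$, together with (P), gives $c\Lambda d^{1+\beta}\le Cd^{1+\nu}+d^p$ for all small $d$. This is impossible.

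Finally, put $h=|e_1-e_2|$. The point $(e_1,h)$ belongs to the regions of Step 1 for both $e_1$ and $e_2$. By \eqref{lip}, $K(e_1)$ and $K(e_2)$ are both within $Ch$ of $K(e_1;h)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(c)}

Take $\epsilon$ so small that $\tau>L_0/12$ in \eqref{scale} for all $t\ge T$. Fix such a $\tau$ and write $r=R+\tau s$, $X=X[r]$. Choose $\ell\in(0,\frac12)$ with $24\tau\ell^{1-\nu}<1$, and let $\Cs_\ell=\Cs\cap(1-\ell,1)$.

Every $e\in\Cs_\ell$ satisfies \eqref{hyp}. Indeed, $\omega(e)=0$, and $\tau(s(k)-s(e))$ is nonnegative for $|k|\le e$. For $e<|k|<1$ it is at least $-24\tau(|k|-e)\ge-|k-e|^\nu$.

Let $a,b\in\Cs_\ell$ with $X(a)\le X(b)$. At $x=X(a)$ the function $g$ vanishes at both points. Lemmas~\ref{contact} and~\ref{thin} give
\[
r(a)-x=K(a)\le K(b)+L_0|a-b|\le r(b)-x+L_0|a-b| .
\]
Equivalently,
\begin{equation}\label{order}
r(a)>r(b)+L_0|a-b|\quad\Longrightarrow\quad X(a)>X(b),\qquad a,b\in\Cs_\ell .
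\end{equation}

We apply \eqref{order} twice. First, an interval of generation $n$ has length $2^{-1-n/\nu}=o(2^{-n})$. So there is such an interval $[k_1,k_2]\subset(1-\ell,1)$ with
\[
S(k_2)-S(k_1)>(24\tau+L_0)(k_2-k_1),
\]
and hence $X(k_1)<X(k_2)$. Second, let $(a,b)\subset[k_1,k_2]$ be a complementary interval of $\Cs$. Then $r(a)-r(b)=12\tau(b^2-a^2)>L_0(b-a)$, and hence $X(a)>X(b)$. Thus $X$ rises from $k_1$ to $k_2$, although it falls across every complementary interval.

Take any $x\in(X(k_1),X(k_2))$, and let $e$ be the least point of $\Cs\cap[k_1,k_2]$ with $X(e)\ge x$. Then $e\ne k_1$. By the second observation, $e$ is not the right end of a complementary interval. So points of $\Cs$ accumulate at $e$ from the left, and by minimality they belong to $U=\{X<x\}$. On the other hand $g(e)=0$, so by Lemma~\ref{thin} every interval $(e-\delta,e)$ meets the complement of $U$ in positive measure. Hence $U$ has infinitely many components in $(0,1)$.

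By \eqref{scale}, $N(x,t)=\infty$ whenever $X(k_1,t)<x<X(k_2,t)$. The same $\ell,k_1,k_2$ serve for all nearby $t$, and $X(k_j,t)$ is continuous in $t$. So the interior of $\{N=\infty\}$ meets every line $t=\mathrm{const}\ge T$. \qed

\section{Conclusions and Outlook}

For monotone condensates with a bounded transition zone, we have turned the local reduction of the kinetic equation to the Whitham equations \cite{CERT} into a global theorem and found its exact range of validity in the H\"older scale. If $f\in C^{1,1/2}$, the finite-genus equations hold on an open set of full measure, and the mean genus differs from that of the Riemann step by a bounded amount. With any extra H\"older smoothness, at most one phase remains after an explicit time. With any less, open regions of infinite genus can form and persist. In such regions Proposition~\ref{any} takes the place of \eqref{wh}.

These results concern the kinetic equation, and we have not studied the KdV wave field in the regions of infinite genus. It would be interesting to identify its local structure. Another open question is whether an analogue of \eqref{mean} holds for non-monotone data, where the influence of the other gaps on a given one need not be convex.

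\appendix
\section{The Abel transform of the initial data}

\begin{lemma}\label{abel}
Let $r_0$ be given by the last expression in \eqref{r0}.

{\rm(i)} If $f\in C^{1,1/2}$, then $Z+\osc r_0\le CM$.

{\rm(ii)} Under the hypothesis of Theorem~\ref{main}{\rm(b)}, $r_t$ is nonincreasing on $[0,1]$.

{\rm(iii)} If $\frac12<\beta<1$, every even $R\in C^\beta[-1,1]$ that is constant near $0$ equals $r_0$ for some $f\in C^{1,\beta-1/2}[0,1]$, not necessarily monotone.
\end{lemma}

\begin{proof}
Write $h(y)=f'(1-y)$ and $\mathcal Jh(y)=\int_0^yh(y')(y-y')^{-1/2}dy'$, so that $r_0=f(1)-|k|\,\mathcal Jh(k^2)$.

(i) Clearly $\osc r_0\le4\|f'\|_\infty$. Extend $h_1=h-h(0)$ by zero for $y<0$ and by a constant for $y>1$. The second difference of $z_+^{-1/2}$ with step $\delta$ has zero mean, and the integral of its modulus against $|z|^{1/2}$ equals $C\delta$. So the second differences of $\mathcal Jh_1$ are at most $CM\delta$, as in \cite{Zyg}. Also $\|\mathcal Jh_1\|_{C^{1/2}[0,1]}\le CM$.

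Since $(k\pm\delta)^2=k^2+\delta^2\pm2k\delta$, the second differences of $k\mapsto\mathcal Jh_1(k^2)$ are at most $CM\delta$ as well. Multiplication by the Lipschitz function $|k|$ preserves this bound. It remains to note that $r_0=f(1)-2h(0)k^2-|k|\,\mathcal Jh_1(k^2)$.

(ii) Marchaud's formula reads
\[
(\mathcal Jh)'(y)=\frac{h(y)}{\sqrt y}+\frac12\int_0^y\frac{h(y)-h(y')}{(y-y')^{3/2}}\,dy' .
\]
With $y=k^2$ it gives
\[
-\frac{dr_t}{dy}=12t+2h(y)+\frac1{2\sqrt y}\int_0^y\frac{y'\,(h(y)-h(y'))}{(y-y')^{3/2}}\,dy'
\ge12t-2\|f'\|_\infty-\frac{[f']_\alpha}{2\alpha-1}\ge0 .
\]

(iii) The function $j(y)=(R(0)-R(\sqrt y))/\sqrt y$ belongs to $C^\beta[0,1]$ and vanishes near $0$. By the Hardy--Littlewood theorem on fractional derivatives \cite{HL}, $j=\mathcal Jh$ for some $h\in C^{\beta-1/2}[0,1]$. Take $f(1)=R(0)$ and $f'(1-y)=h(y)$.
\end{proof}

\end{document}
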